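# Exact conditions for the optimality of maximally entangled testers in generalized quantum process discrimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study families of quantum processes for which maximally entangled inputs are optimal among all adaptive strategies under every criterion, including the Bayes, Neyman-Pearson, unambiguous, and minimax ones. Irreducible covariance is known to be sufficient. We obtain conditions that are both necessary and sufficient. For a convex family, or an analytic family with a member of maximal support, optimality for all numbers of shots holds if and only if the family can be simulated from its Choi states. Optimality in binary minimum-error problems alone already forces this. For an arbitrary family, we also characterize single-shot optimality in the presence of side information. Both conditions can be checked by linear algebra, without solving any optimization problem. Examples show that the two conditions differ and that neither requires covariance.

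## I. Introduction

Deciding which of several known processes a quantum device implements is a basic task in communication and sensing. For states, only a measurement has to be chosen, and optimality conditions have been available since the work of Helstrom, Holevo, and Yuen *et al.* [1–3]. For channels and multi-step processes, the inputs must also be chosen, possibly with entanglement and feedback. Such strategies are described by testers [4,5], and feedback can be strictly advantageous [6,7].

Nakahira and Kato [8] placed a broad class of criteria for this task in a single convex program and proved strong duality. The program grows exponentially with the number of shots. It is therefore important to know when one may simply feed half of a maximally entangled state into each input, which turns the problem into state discrimination.

Two kinds of answers have been given. For one fixed problem, exact conditions are known in terms of an optimal dual solution [8–10], so the problem has to be solved before they can be applied. For all problems at once, the known general conditions are sufficient ones. Matsumoto [11] introduced universally optimal inputs and found them for covariant channels, unital qubit channels, and some other families. Feedback is useless for teleportation-covariant channels [12,13] and, more generally, for environment-seizable channels [14]. Sections IV D and VI A of Ref. [8] derive optimality under general criteria from irreducible symmetries. To our knowledge, no general converse to these results has been given.

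In this paper, we replace the symmetry hypothesis by exact conditions. We associate two matrix spaces $\mathcal K_0\subseteq\mathcal K$ with a family of processes. For convex and suitable analytic families, maximally entangled inputs are optimal for every criterion and every number of shots exactly when $\mathcal K$ lies in the linear span of combs (Theorem 2). For any family, they are optimal for every single-shot problem with side information exactly when $\mathcal K_0$ lies in that span (Theorem 4).

Several ingredients are due to others. The space $\mathcal K$ comes from the theory of sufficiency [15,16], whose relation to binary tests of states was recently studied in Ref. [17]. That simulability makes feedback useless is the argument of Refs. [12–14]. We also use an integral formula of Frenkel [18] and the quantum Blackwell theorem [19,20]. Recovering noncommutative moments from norms has a precedent in work of de la Salle [21]. There, arbitrary matrix coefficients are available, whereas in Theorem 2 only further copies of the unknown process are. Our contributions are the converse in Theorem 2 and the algebraic criteria in both theorems.

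Section II fixes the setting, Sec. III states the results, and Sec. IV gives examples. The longer proofs are in the appendices.

## II. Process discrimination problems

### A. Notation

All systems are finite dimensional. We write $\langle X,Y\rangle=\operatorname{Tr}(XY)$, $X_+$ for the positive part of a Hermitian matrix, and $\mathsf{Lin}$ for the real linear span. A channel is a trace-preserving completely positive (CP) map. The dual of a map $\mathcal N$ with respect to the trace is $\mathcal N^*$.

### B. Combs and testers

Consider processes with $T$ time steps, inputs $V_t$, and outputs $W_t$. Let $\tilde V=W_T\otimes V_T\otimes\cdots\otimes W_1\otimes V_1$ and $N=\prod_t\dim V_t$. We identify a process with its Choi matrix and use the following standard description [4,5].

A *comb* is a matrix $c_T\ge0$ on $\tilde V$ for which there are $c_{T-1},\dots,c_0$ with $\operatorname{Tr}_{W_t}c_t=I_{V_t}\otimes c_{t-1}$ and $c_0=1$. The set of combs is denoted by $\mathsf{Chn}$. For $T=1$, combs are channels.

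A *tester* is a finite collection of matrices $\Phi_m\ge0$ whose sum belongs to $\mathcal S_{\rm G}$. This set consists of the matrices $I_{W_T}\otimes\varphi_T\ge0$ with $\operatorname{Tr}_{V_t}\varphi_t=I_{W_{t-1}}\otimes\varphi_{t-1}$ for $t\ge2$ and $\operatorname{Tr}\varphi_1=1$. A comb $\mathcal E$ gives outcome $m$ with probability $\langle\Phi_m,\mathcal E\rangle$. The testers with sum $\varphi$ are exactly those of the form $\Phi_m=\varphi^{1/2}\Pi_m\varphi^{1/2}$, where $\{\Pi_m\}$ is a measurement.

Let $\mathcal D$ be the real span, over all $t$, of the matrices $I\otimes a\otimes x$, where $a$ is traceless and Hermitian on $V_t$ and $x$ is Hermitian on $W_{t-1}\otimes\cdots\otimes V_1$. Separating the traceless part on each $V_t$ in the recursions above gives
$$
\mathcal S_{\rm G}=\{(I+H)/N: H\in\mathcal D,\ I+H\ge0\},\qquad \mathsf{Lin}(\mathsf{Chn})=\mathcal D^\perp. \tag{1}
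$$
The combs are the positive semidefinite elements of $\mathcal D^\perp$ with trace $N$.

We call a tester *maximally entangled* if its sum is $I/N$. Such a tester is nonadaptive. It prepares the *Choi state* $\mathcal E/N$ and measures it.

### C. Formulation

The generalized problem of Ref. [8] is
$$
\text{maximize }\sum_m\langle\Phi_m,c_m\rangle\quad\text{over testers with}\quad\sum_m\langle\Phi_m,a_{j,m}\rangle\le b_j\ \ (\forall j). \tag{$\mathrm{P_G}$}
$$
Here $c_m$ and $a_{j,m}$ are real linear combinations of the candidate processes.

Fix a nonempty set $\mathcal F$ of combs. Let $\mathcal L=\mathsf{Lin}(\mathcal F)$, and let $\mathcal H\subseteq\tilde V$ be the sum of the supports of the members of $\mathcal F$. A *$K$-shot tester* is a tester for $K$ consecutive runs, that is, for $KT$ time steps. A *pattern* is a process $\mathcal E_K\otimes\cdots\otimes\mathcal E_1$ with each $\mathcal E_k\in\mathcal F$. In a *$K$-shot problem*, the candidates are finitely many processes $\mathcal E^{\otimes K}$ with $\mathcal E\in\mathcal F$.

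In a *binary* problem, the candidates have prior probabilities and are divided into two groups, and the group is to be guessed with minimum error. Let $\Delta$ be the prior-weighted sum of the first group minus that of the second. By Helstrom's formula [1], the best success probability among testers with sum $\varphi$ is
$$
\tfrac12\left(1+\|\varphi^{1/2}\Delta\varphi^{1/2}\|_1\right). \tag{2}
$$

In a *single-shot problem with side information*, an additional system $S$ is delivered with the last output. The candidates are $\mathcal E\otimes\omega$, with $\mathcal E\in\mathcal F$ and $\omega$ a state of $S$. Thus $c_m$ and $a_{j,m}$ may be any sums of tensor products of elements of $\mathcal L$ with Hermitian matrices on $S$.

**Definition 1.** The family $\mathcal F$ is *regular* if either (a) it is convex, or (b) it is the image of a connected open subset of $\mathbb R^p$ under a real-analytic map and has a member whose support is $\mathcal H$.

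## III. Conditions for optimality under all criteria

### A. Two spaces associated with a family

Regard the elements of $\mathcal L$ as matrices on $\mathcal H$, and choose a state $\sigma\in\mathcal L$ that is positive definite on $\mathcal H$. For $y\in\mathcal L$ and $z\in\mathbb R$, put
$$
y[z]=\sigma^{-z-1}y\,\sigma^{z}. \tag{3}
$$
Let $\mathcal A$ be the complex algebra generated by these matrices. It contains $\sigma[z]=I$. Choose Choi states $\rho_0,\dots,\rho_{R-1}$ of members of $\mathcal F$ that span $\mathcal L$, and define
$$
\mathcal K=\sigma\mathcal A,\qquad
\mathcal K_0=\Big\{\sum_r\rho_rA_r: A_r=A_r^\dagger\in\mathcal A,\ \sum_r(\rho_rA_r-A_r\rho_r)=0\Big\}. \tag{4}
$$
The elements of $\mathcal K_0$ are Hermitian, and $\mathcal L\subseteq\mathcal K_0\subseteq\mathcal K$. Matrices on $\mathcal H$ are extended by zero to $\tilde V$.

The next lemma is a form of the Koashi–Imoto theorem [15,16].

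**Lemma 1.**

(a) $\mathcal A$ is a $*$-algebra and $\mathcal K=\mathcal A\sigma$. There is a unital CP projection $\Theta$ onto $\mathcal A$ with $\Theta(axb)=a\Theta(x)b$ for $a,b\in\mathcal A$, and the channel $\Theta^*$ is a projection onto $\mathcal K$.

(b) Every channel on $\mathcal H$ that fixes $\mathcal L$ pointwise also fixes $\mathcal K$ pointwise.

In particular, $\mathcal K$ does not depend on the choice of $\sigma$.

**Proof.** (a) We have $y[z]^\dagger=y[-z-1]$ and $\sigma^{-1}y[z]\sigma=y[z+1]$. Hence $\mathcal A$ is a $*$-algebra invariant under $a\mapsto\sigma^{-1}a\sigma$. This map is diagonalizable with positive eigenvalues, so $\mathcal A$ is also invariant under $a\mapsto\sigma^{it}a\sigma^{-it}$. By Takesaki's theorem [22], such a subalgebra is the range of a unital CP bimodule projection $\Theta$ with $\Theta^*(\sigma)=\sigma$. For $a\in\mathcal A$,
$$
\operatorname{Tr}[\sigma a\Theta(x)]=\operatorname{Tr}[\sigma\Theta(ax)]=\operatorname{Tr}(\sigma ax).
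$$
So $\Theta^*$ fixes $\mathcal K$, and its range equals $\mathcal K$ by dimension.

(b) The fixed points of a channel with a positive definite fixed point form a space $\bigoplus_iM_{d_i}(\mathbb C)\otimes\omega_i$ with $\omega_i>0$, for a suitable decomposition of $\mathcal H$ [23]. If this space contains $\mathcal L$, then each $y[z]$ lies in $\bigoplus_iM_{d_i}(\mathbb C)\otimes I$. The space therefore contains $\sigma\mathcal A$. ∎

The algebra $\mathcal A$ is the smallest subspace that contains $I$ and is invariant under $a\mapsto\sigma^{-1}a\sigma$ and all maps $a\mapsto\sigma^{-1}\rho_ra$. Thus bases of $\mathcal K$ and $\mathcal K_0$ can be found with a number of arithmetic operations polynomial in $\dim\tilde V$ and $R$.

### B. Multi-shot discrimination

Our main result is the following theorem (proved in Appendix A).

**Theorem 2.** Consider the following statements about a family $\mathcal F$ of combs.

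1. For every $K$ and every $K$-shot tester, some maximally entangled tester has the same outcome probabilities on all patterns.
2. For every $K$, every binary $K$-shot problem has a maximally entangled optimal tester.
3. Every Hermitian element of $\mathcal K$ belongs to $\mathsf{Lin}(\mathsf{Chn})$.
4. There is a channel $\mathcal P$ on $\tilde V$ that fixes $\mathcal L$ pointwise and maps every state to the Choi state of some comb.

Then $(3)\Rightarrow(4)\Rightarrow(1)\Rightarrow(2)$. If $\mathcal F$ is regular, all four statements are equivalent.

Statement (1) implies that maximally entangled testers suffice for every $K$-shot instance of Problem $(\mathrm{P_G})$ and for its minimax version. For a regular family, binary minimum-error problems therefore decide the question for all criteria.

For channels from $V$ to $W$, statement (3) reads
$$
\operatorname{Tr}_W\big(\sigma\,y_1[z_1]\cdots y_m[z_m]\big)\propto I_V\qquad(y_k\in\mathcal L,\ z_k\in\mathbb R).
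$$
Statement (4) says that one processor, $x\otimes\omega\mapsto N\operatorname{Tr}_V[(I\otimes x^{\mathsf T})\mathcal P(\omega)]$, implements each member of $\mathcal F$ when the program $\omega$ is its Choi state. If $\mathcal F$ is covariant under a unitary representation that is irreducible on $V$, the group average is such a $\mathcal P$. This recovers the result of Ref. [8] on multi-shot discrimination of covariant channels.

Regularity is unnecessary if patterns are admitted as candidates, as in Example 3 of Ref. [8].

**Corollary 3.** For an arbitrary family $\mathcal F$, statements (1), (3), and (4) of Theorem 2 are equivalent. They hold if and only if every binary problem whose candidates are patterns has a maximally entangled optimal tester.

**Proof.** It suffices to derive (3) from the last property. The convex hull of $\mathcal F$ is regular and has the same $\mathcal K$. In a binary $K$-shot problem for the convex hull, $\Delta$ is a real linear combination of patterns of $\mathcal F$. Grouping the patterns by the signs of their coefficients shows that $\Delta$ is a multiple of the corresponding matrix of a binary pattern problem. By Eq. (2), the convex hull satisfies statement (2), and Theorem 2 applies. ∎

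### C. Single-shot discrimination with side information

For a single shot, the smaller space $\mathcal K_0$ is the relevant one (proved in Appendix B). We write $H'$ for the compression of a matrix $H$ to $\mathcal H$.

**Theorem 4.** For an arbitrary family $\mathcal F$ of combs, the following are equivalent.

1. Every feasible single-shot Problem $(\mathrm{P_G})$ with side information has a maximally entangled optimal tester.
2. For each $\varphi\in\mathcal S_{\rm G}$, there is a channel that maps $\mathcal E/N$ to $\varphi^{1/2}\mathcal E\varphi^{1/2}$ for all $\mathcal E\in\mathcal F$.
3. $\mathcal K_0\subseteq\mathsf{Lin}(\mathsf{Chn})$.
4. For each $H\in\mathcal D$, there is $B\in\mathcal A$ such that
$$
\Theta(H')=B+B^\dagger,\qquad B\rho_r+\rho_rB^\dagger=0\quad(\forall r). \tag{5}
$$

Statement (3) of Theorem 2 is the case in which $B=0$ works for every $H$. In general, $B$ generates congruences $x\mapsto e^{tB}xe^{tB^\dagger}$ that fix all the Choi states but need not be unitary. They are not among the isometric group actions considered in Ref. [8].

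## IV. Examples

### A. Multi-shot optimality without covariance

Let $a,b>0$ with $a^2+b^2=1$. Consider the qubit channels $\Lambda_0$ and $\Lambda_1$ with Kraus operators
$$
\{\operatorname{diag}(1,a),\ b|0\rangle\langle1|\}\quad\text{and}\quad\{\operatorname{diag}(a,-1),\ b|1\rangle\langle0|\},
$$
and let $\mathcal F$ be the set of their mixtures. The two Kraus spans are orthogonal, so $\rho_0\rho_1=0$. Thus $\mathcal K$ is spanned by $\rho_0$ and $\rho_1$, and all statements of Theorem 2 hold.

However, $|0\rangle$ is the only pure input for which $\Lambda_0$ has a pure output. Every unitary or anti-unitary symmetry of $\Lambda_0$ fixes this ray, so no covariance group of the family is irreducible on the input.

### B. Single-shot optimality without simulability

Let $G$ be a positive definite $3\times3$ matrix with unit diagonal and $G_{01}G_{12}G_{20}\notin\mathbb R$. Let $\theta_0,\theta_1,\theta_2$ be distinct small real numbers and $\mathsf Z=\operatorname{diag}(1,-1)$. There are isometries $U_r:\mathbb C^2\to\mathbb C^6$ with
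$$
U_r^\dagger U_s=G_{rs}\,[I+i(\theta_r-\theta_s)\mathsf Z],
$$
because the block matrix on the right is positive definite. Their Choi states are $\rho_r=|a_r\rangle\langle a_r|$ with $\langle a_r|a_s\rangle=G_{rs}$.

Let $\{|\tilde a_r\rangle\}$ be the dual basis of $\{|a_r\rangle\}$, and take $\sigma=\frac13\sum_r\rho_r$. Then $\rho_r[0]\rho_s[-1]=9G_{rs}|\tilde a_r\rangle\langle\tilde a_s|$. Hence $\mathcal A$ is the full matrix algebra on $\mathcal H$, and $\Theta$ is the identity.

For $H=I\otimes h\in\mathcal D$, put $\zeta=\operatorname{Tr}(\mathsf Zh)/2$. Then
$$
\langle a_r|H|a_s\rangle=i\zeta(\theta_r-\theta_s)G_{rs}.
$$
The matrix defined by $B|a_s\rangle=-i\zeta\theta_s|a_s\rangle$ satisfies Eq. (5). A maximally entangled input is therefore optimal in every single-shot problem.

On the other hand, $H'\ne0$ for $h=\mathsf Z$, so statement (3) of Theorem 2 fails. Indeed, with two shots the input $(|00\rangle+|11\rangle)/\sqrt2$ gives overlaps $G_{rs}^2[1-(\theta_r-\theta_s)^2]$. For $r\ne s$, these are smaller in modulus than the overlaps $G_{rs}^2$ of the Choi states. In particular, the family has no irreducible unitary covariance. No anti-unitary operator fixes all three Choi states either, since that would make $G_{01}G_{12}G_{20}$ real.

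### C. Unital qubit channels

Let $\mathcal F$ be the convex family of all unital qubit channels, with $\sigma=I/4$. In terms of Pauli matrices, $\mathcal L$ contains $\mathsf X\otimes\mathsf X$ and $\mathsf X\otimes\mathsf Z$. Hence $\mathcal A$ contains $I\otimes\mathsf Y\in\mathcal D$, and so does $\mathcal K_0$. The conditions of both theorems fail.

Nevertheless, a maximally entangled input is optimal for this family in every single-shot problem without side information [8,11]. So one cannot restrict Theorem 2 to $K=1$ or omit the side information in Theorem 4.

## V. Conclusion

We have given necessary and sufficient conditions for maximally entangled testers to solve all generalized discrimination problems for a family of processes. For regular families, simulability from the Choi states is the only reason this can happen for every number of shots. For a single shot with side information, nonunitary congruences provide exactly one further mechanism.

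Two cases remain open. We have not shown $(2)\Rightarrow(3)$ in Theorem 2 for a finite family when neither mixtures nor patterns are allowed as candidates. We also have not characterized single-shot optimality without side information, where Sec. IV C suggests a role for the sufficient Jordan algebras of Ref. [17].

## Appendix A: Proof of Theorem 2

### 1. Sufficiency

$(3)\Rightarrow(4)$: Let $Q$ be the projection onto $\mathcal H$, and put
$$
\mathcal P(\omega)=\Theta^*(Q\omega Q)+\operatorname{Tr}[(I-Q)\omega]\,\sigma .
$$
This channel fixes $\mathcal L$. For a state $\omega$, the matrix $N\mathcal P(\omega)$ is a positive semidefinite element of $\mathcal K$ with trace $N$, and hence a comb.

$(4)\Rightarrow(1)$: Given a $K$-shot tester $\Phi$, let $\Pi_m=N^K(\mathcal P^*)^{\otimes K}(\Phi_m)\ge0$. For any states $\omega_k$,
$$
\Big\langle\Pi_m,\bigotimes_k\omega_k\Big\rangle=\Big\langle\Phi_m,\bigotimes_kN\mathcal P(\omega_k)\Big\rangle .
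$$
A tensor product of combs is a comb, so these numbers sum to one. Product states span all matrices, and hence $\sum_m\Pi_m=I$. Taking the $\omega_k$ to be Choi states of members of $\mathcal F$ shows that $\{\Pi_m/N^K\}$ is the required tester.

$(1)\Rightarrow(2)$ is immediate.

### 2. Two lemmas

The first lemma converts optimality in binary problems into linear identities.

**Lemma 5.** Let $\mathcal X$ be a real vector space of Hermitian matrices, let $H$ be Hermitian, and put $\varphi_\tau=I+\tau H$. Suppose that
$$
\operatorname{Tr}(\varphi_\tau^{1/2}X\varphi_\tau^{1/2})_+\le\operatorname{Tr}X_+ \tag{A1}
$$
for all $X\in\mathcal X$ and all real $\tau$ with $\varphi_\tau>0$. Let $Z\in\mathcal X$ be positive definite and $R_s=(Z+sI)^{-1}$. Then, for $m\ge2$ and $Y_1,\dots,Y_m\in\mathcal X$,
$$
\sum_\pi\int_0^\infty s\operatorname{Tr}\big(HR_sY_{\pi(1)}R_s\cdots Y_{\pi(m)}R_s\big)\,ds=0, \tag{A2}
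$$
where $\pi$ runs over the permutations of $\{1,\dots,m\}$.

**Proof.** We use the identity
$$
2\int_0^\infty\big[\operatorname{Tr}(Y-tZ)_++\operatorname{Tr}(-Y-tZ)_+\big]dt=\int_0^\infty\operatorname{Tr}[(YR_s)^2]\,ds. \tag{A3}
$$
It is a form of Frenkel's formula [18] (see also Refs. [24,25]), and we include a derivation. Let $n_+$ count positive eigenvalues. Then
$$
\operatorname{Tr}(Y-tZ)_+=\int_0^\infty n_+(Y-tZ-uI)\,du=t\int_0^\infty n_+\big(R_s^{1/2}YR_s^{1/2}-tI\big)\,ds,
$$
by the substitution $u=ts$ and Sylvester's law of inertia. Integration over $t$ gives $\frac12\int_0^\infty\operatorname{Tr}[(R_s^{1/2}YR_s^{1/2})_+^2]\,ds$. Adding the same expression for $-Y$ proves Eq. (A3).

For $Y\in\mathcal X$, apply Eq. (A3) to $\varphi_\tau^{1/2}Z\varphi_\tau^{1/2}$ and $\varphi_\tau^{1/2}Y\varphi_\tau^{1/2}$. By Eq. (A1), the function
$$
\tau\mapsto\int_0^\infty\operatorname{Tr}\Big[\big(Y(Z+s\varphi_\tau^{-1})^{-1}\big)^2\Big]ds
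$$
has a maximum at $\tau=0$. The integrand and its derivative are $O(s^{-2})$, uniformly for small $\tau$. Differentiation therefore gives
$$
\int_0^\infty s\operatorname{Tr}(HR_sYR_sYR_s)\,ds=0 .
$$
Now replace $Z$ by $Z+\varepsilon Y$ and expand the resolvents. The coefficient of $\varepsilon^{m-2}$ is $(-1)^m\binom m2\int_0^\infty s\operatorname{Tr}[H(R_sY)^mR_s]\,ds$, which must vanish. Polarization in $Y$ gives Eq. (A2). ∎

We next rewrite Eq. (A2) in a form suited to tensor products. For $\kappa\in(0,\infty)^m$, put $\mu_0=1$, $\mu_i=\kappa_1\cdots\kappa_i$, and
$$
\psi(\kappa)=\mu_1\cdots\mu_{m-1}\int_0^\infty\frac{s\,ds}{\prod_{i=0}^m(\mu_i+s)} .
$$
An *exponential sum* is a finite linear combination of the functions $\kappa^z=\prod_k\kappa_k^{z_k}$ of $z\in\mathbb R^m$. These functions are linearly independent, so we can define linear functionals on exponential sums by
$$
\Psi_\pi[\kappa^z]=\psi(\kappa_{\pi(1)},\dots,\kappa_{\pi(m)}).
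$$

Let $Z=\sum_bbP_b$ be the spectral decomposition, with $P_b=0$ when $b$ is not an eigenvalue. Put $Y_\kappa=\sum_bb^{-1}P_bYP_{\kappa b}$ for scalar $\kappa>0$, so that $Y[z]:=Z^{-z-1}YZ^z=\sum_\kappa\kappa^zY_\kappa$. Inserting the $P_b$ and rescaling $s$ gives
$$
\int_0^\infty sR_sY_1R_s\cdots Y_mR_s\,ds=\sum_\kappa\psi(\kappa)\,Z(Y_1)_{\kappa_1}\cdots(Y_m)_{\kappa_m}.
$$
Thus Eq. (A2) becomes
$$
\sum_\pi\Psi_\pi\Big[\operatorname{Tr}\big(HZ\,Y_{\pi(1)}[z_{\pi(1)}]\cdots Y_{\pi(m)}[z_{\pi(m)}]\big)\Big]=0. \tag{A4}
$$

The second lemma isolates a single ordering from such a sum.

**Lemma 6.** Let $0<\theta<1$ and $\lambda=\sum_{k=1}^m\varepsilon_k\theta^{z_k}$. For each $\pi$, let $t_\pi(\varepsilon,z)$ and $q_\pi(\varepsilon,z)$ be homogeneous polynomials in $\varepsilon$, of degrees $\ell$ and $2$, whose coefficients are exponential sums. Suppose that
$$
\sum_\pi\Psi_\pi\big[t_\pi\,q_\pi^{\,j}\,\lambda^\nu\big]=0\qquad\text{for all integers }j,\nu\ge0. \tag{A5}
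$$
Let $e$ be an integer vector with $1\le e_1<\dots<e_m$ such that $q_\pi(\cdot,e)\ne q_{\rm id}(\cdot,e)$ for all $\pi\ne{\rm id}$. Then $t_{\rm id}(\cdot,e)=0$.

**Proof.** When the $\mu_i$ are distinct, partial fractions give $\psi=\sum_{i=1}^mr_i\log\mu_i$, where
$$
r_i(\kappa)=\frac{\mu_1\cdots\mu_{m-1}\,\mu_i}{\prod_{l\ne i}(\mu_l-\mu_i)}
=\frac{(-1)^{m-i}\mu_i\prod_{i<l<m}(\mu_l/\mu_i)}{\prod_{l<i}(1-\mu_i/\mu_l)\prod_{l>i}(1-\mu_l/\mu_i)}
$$
and $l$ ranges over $\{0,\dots,m\}$. Each $r_i$ is rational and regular at $\kappa=0$. In particular,
$$
r_m(\kappa)=\frac{\kappa_1\cdots\kappa_m}{\prod_{l=1}^m(1-\kappa_l\cdots\kappa_m)}=\sum_{1\le n_1\le\dots\le n_m}\kappa^n .
$$
Put
$$
r_{\pi,k}(\kappa)=\sum_{i\ge\pi^{-1}(k)}r_i(\kappa_{\pi(1)},\dots,\kappa_{\pi(m)}),
$$
and let $\gamma_{\pi,k}$ be the coefficient of $\kappa^e$ in its Taylor series. Then $\gamma_{{\rm id},m}=1$.

Let $f=\sum_\kappa f_\kappa\kappa^z$ be an exponential sum. For $n\in\mathbb N^m$, put $x_k=\theta^{n_k}$. If all $n_k$ are large, then all $\kappa_kx_k<1$, so the partial fraction formula applies and gives
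$$
\Psi_\pi[f\,\theta^{n\cdot z}]=F_0(x)+\log\theta\sum_{k=1}^mn_kF_k(x). \tag{A6}
$$
Here $F_k(x)=\sum_\kappa f_\kappa\,r_{\pi,k}(\kappa_1x_1,\dots,\kappa_mx_m)$ for $k\ge1$, and $F_0$ collects the terms containing the constants $\log\kappa_l$. All these functions are rational and regular at $0$. For $k\ge1$, the coefficient of $x^e$ in $F_k$ is $\gamma_{\pi,k}f(e)$.

Fix $j$, put $D=\ell+2j$, and write $t_\pi q_\pi^{\,j}=\sum_{|a|=D}f_{\pi,a}(z)\,\varepsilon^a$ in multi-index notation. In Eq. (A5) with $\nu=|n|-D$, take the coefficient of $\varepsilon^n$ and multiply it by $n!/\nu!$. When all $n_k$ are large, this gives
$$
\sum_\pi\sum_{|a|=D}\frac{n!}{(n-a)!}\,\Psi_\pi\big[f_{\pi,a}\,\theta^{-a\cdot z}\,\theta^{n\cdot z}\big]=0 .
$$

By Eq. (A6), the left side is $P(n,x)$, where $P$ is a polynomial in $n$ with coefficients rational in $x$. The functions $n\mapsto n^a\theta^{b\cdot n}$, indexed by multi-indices $a$ and $b$, are linearly independent on every set $\{n:\min_kn_k\ge n_*\}$. After clearing denominators, we conclude that $P$ vanishes identically, with $n$ and $x$ regarded as independent variables.

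Take the part of $P$ of degree $D+1$ in $n$, and then the coefficient of $x^e$. We obtain
$$
\sum_\pi\Big(\sum_k\gamma_{\pi,k}n_k\Big)\sum_{|a|=D}f_{\pi,a}(e)\,\theta^{-a\cdot e}n^a=0 .
$$
Substitute $n_k=\theta^{e_k}\varepsilon_k$ and put $\gamma_\pi(\varepsilon)=\sum_k\gamma_{\pi,k}\theta^{e_k}\varepsilon_k$. The result is the polynomial identity
$$
\sum_\pi\gamma_\pi(\varepsilon)\,t_\pi(\varepsilon,e)\,q_\pi(\varepsilon,e)^j=0\qquad(j\ge0).
$$
Multiply the $j$th identity by the coefficient of $\xi^j$ in $\prod_{\pi\ne{\rm id}}(\xi-q_\pi)$ and sum over $j$. At $z=e$, this gives
$$
\gamma_{\rm id}\,t_{\rm id}\prod_{\pi\ne{\rm id}}(q_{\rm id}-q_\pi)=0 .
$$
Every factor other than $t_{\rm id}$ is a nonzero polynomial in $\varepsilon$, which proves the lemma. ∎

### 3. Necessity

Assume that $\mathcal F$ is regular and that statement (2) holds. Fix $h\in\mathcal D$. By Eq. (1), it suffices to prove $\operatorname{Tr}(h\chi)=0$ for all $\chi\in\mathcal K$.

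*Step 1: Applying Lemma 5.* Let $\mathcal X_K$ be the real span of $\{\mathcal E^{\otimes K}:\mathcal E\in\mathcal F\}$. Let $H=h\otimes x$, where $h$ acts on the last run and $x$ is any Hermitian matrix on the first $K-1$ runs. Then $H$ belongs to the space $\mathcal D$ for $K$ runs. So $(I+\tau H)/N^K$ is the sum of a $K$-shot tester whenever it is positive.

Every $X\in\mathcal X_K$ is a multiple of the matrix $\Delta$ of a binary problem. Statement (2), Eq. (2), and $\operatorname{Tr}(HX)=0$ therefore give Eq. (A1). The nonzero eigenvalues of $\varphi_\tau^{1/2}X\varphi_\tau^{1/2}$ are unchanged when $H$ is compressed to $\mathcal H^{\otimes K}$. We may thus use Lemma 5 on that space, and we continue to write $h$ for its compression.

*Step 2: The commutative case.* Suppose that all elements of $\mathcal L$ commute. Equation (A2) with $K=1$ and $Z=\sigma$ gives $\operatorname{Tr}(h\sigma^{1-m}y_1\cdots y_m)=0$ for $m\ge2$ and $y_k\in\mathcal L$. These products span $\mathcal K$, so we are done. From now on, assume that $\mathcal L$ is not commutative.

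*Step 3: An analytic arc.* There is a real-analytic arc $\rho(\varepsilon)$ of Choi states of members of $\mathcal F$ that spans $\mathcal L$ and contains a state with support $\mathcal H$. In case (b) of Definition 1, choose finitely many parameter values with these two properties and join them by a path in the parameter domain. A sufficiently close polynomial approximation of the path retains both properties. In case (a), apply the same argument to the relative interior of $\mathcal F$.

The matrices $\rho(\varepsilon)$ and $\dot\rho(\varepsilon)$ cannot commute for all $\varepsilon$. To see this, work on a subinterval where the number of distinct eigenvalues is maximal. There the spectral projections are smooth and satisfy $P_{s'}\dot\rho P_s=(s-s')P_{s'}\dot P_s$ for eigenvalues $s\ne s'$. Commutation would make every $P_s$ constant. The states on that subinterval would then commute, although they span $\mathcal L$ by analyticity.

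By analyticity, we can therefore shift the parameter so that $\rho(0)$ is positive definite on $\mathcal H$ and does not commute with $\dot\rho(0)$. Lemma 1 allows us to take $\sigma=\rho(0)$. Write $\rho(\varepsilon)=\sum_{i\ge0}\varepsilon^iu_i$ and $u=u_1$. The $u_i$ span $\mathcal L$, with $u_0=\sigma$ and $\operatorname{Tr}u_i=0$ for $i\ge1$.

*Step 4: Using all numbers of shots.* The space $\mathcal K$ is spanned by the words $\sigma u_{i_1}[z_1]\cdots u_{i_m}[z_m]$. Suppose, for a contradiction, that $h$ has nonzero trace against some word. Choose such a word with the smallest weight $\ell=i_1+\dots+i_m$. Since $u_0[z]=I$, we may assume $m\ge2$. Define
$$
\Omega_\pi=\sigma\,\rho(\varepsilon_{\pi(1)})[z_{\pi(1)}]\cdots\rho(\varepsilon_{\pi(m)})[z_{\pi(m)}].
$$

Apply Eq. (A4) with $Z=\sigma^{\otimes K}$ and $Y_k=\rho(\varepsilon_k)^{\otimes K}$. The trace in that equation becomes $\operatorname{Tr}(h\Omega_\pi)\operatorname{Tr}(x\,\Omega_\pi^{\otimes(K-1)})$. By linearity, $x$ may be any complex matrix. Since $K$ is arbitrary,
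$$
\sum_\pi\Psi_\pi\big[\operatorname{Tr}(h\Omega_\pi)\,p(\Omega_\pi)\big]=0 \tag{A7}
$$
for every polynomial $p$ in the entries of a matrix.

Because $u$ and $\sigma$ do not commute, there are eigenvectors $v,v'$ of $\sigma$ such that $g=\langle v|u|v'\rangle\ne0$ and the eigenvalue of $v'$ is $\theta$ times that of $v$, with $0<\theta<1$. Expanding in $\varepsilon=(\varepsilon_1,\dots,\varepsilon_m)$ gives
$$
\begin{aligned}
\operatorname{Tr}(h\Omega_\pi)&=t_\pi+O(|\varepsilon|^{\ell+1}),\\
g^{-1}\langle v|\Omega_\pi|v'\rangle&=\lambda+O(|\varepsilon|^2),\\
\operatorname{Tr}\Omega_\pi-1&=q_\pi+O(|\varepsilon|^3).
\end{aligned}
$$
Here $t_\pi$ is homogeneous of degree $\ell$, by the minimality of $\ell$, and $\lambda=\sum_k\varepsilon_k\theta^{z_k}$. Also,
$$
q_\pi=\sum_{k<l}\varepsilon_{\pi(k)}\varepsilon_{\pi(l)}\,C(z_{\pi(l)}-z_{\pi(k)}),\qquad C(\delta)=\operatorname{Tr}(\sigma^\delta u\,\sigma^{-\delta-1}u).
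$$
In Eq. (A7), choose $p(\Omega)=(\operatorname{Tr}\Omega-1)^j\,(g^{-1}\langle v|\Omega|v'\rangle)^\nu$. The part of degree $\ell+2j+\nu$ in $\varepsilon$ is exactly Eq. (A5).

*Step 5: Separating the orderings.* Let $\sigma=\sum_ssP_s$ and $w_{ss'}=\operatorname{Tr}(P_suP_{s'}u)=w_{s's}\ge0$. Some $w_{ss'}$ with $s\ne s'$ is positive. Hence, for $\delta>0$,
$$
C(\delta)-C(-\delta)=\frac12\sum_{s,s'}w_{ss'}\,(ss')^{-\delta-1}(s-s')\big(s^{2\delta}-s'^{\,2\delta}\big)>0 .
$$

Let $e$ be any integer vector with $1\le e_1<\dots<e_m$. A permutation $\pi\ne{\rm id}$ reverses some pair $k<l$. The coefficient of $\varepsilon_k\varepsilon_l$ is then $C(e_k-e_l)$ in $q_\pi(\cdot,e)$ and $C(e_l-e_k)$ in $q_{\rm id}(\cdot,e)$. These differ, so Lemma 6 gives $t_{\rm id}(\cdot,e)=0$.

In particular, the exponential sum $\operatorname{Tr}(h\sigma u_{i_1}[z_1]\cdots u_{i_m}[z_m])$, which is a coefficient of $t_{\rm id}$, vanishes at all such $e$. These points include Cartesian products of arbitrarily long runs of consecutive integers. Applying the Vandermonde determinant in each variable shows that the sum vanishes identically. This contradicts the choice of the word. ∎

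## Appendix B: Proof of Theorem 4

For $\varphi=(I+H)/N\in\mathcal S_{\rm G}$, write $\rho_r^\varphi=(I+H)^{1/2}\rho_r(I+H)^{1/2}$. Statement (2) asks for a channel that maps each $\rho_r$ to $\rho_r^\varphi$. We repeatedly use the fact that the trace pairing between $\mathcal A$ and $\mathcal K$ is nondegenerate, since $\operatorname{Tr}(a\sigma a^\dagger)>0$ for $a\ne0$.

$(2)\Rightarrow(1)$: A tester for the problem with side information has sum $\varphi\otimes I_S$ for some $\varphi\in\mathcal S_{\rm G}$. It therefore amounts to a measurement of $\varphi^{1/2}\mathcal E\varphi^{1/2}\otimes\omega$. Applying the channel of statement (2) before this measurement gives a maximally entangled tester with the same statistics.

$(1)\Rightarrow(2)$: We follow the teleportation argument behind the quantum Blackwell theorem [19,20]. If statement (2) fails for $\varphi$, the separating hyperplane theorem gives Hermitian matrices $A_r$ on $\tilde V$ such that
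$$
\sum_r\langle A_r,\rho_r^\varphi\rangle>\max_{\text{channels }\mathcal N}\sum_r\langle A_r,\mathcal N(\rho_r)\rangle. \tag{B1}
$$
Let $S$ be a copy of $\tilde V$, of dimension $d$, and let $U_1,\dots,U_{d^2}$ be the generalized Pauli matrices. Consider the unconstrained problem with
$$
c_m=N\sum_r\rho_r\otimes(U_mA_rU_m^\dagger)^{\mathsf T}.
$$

A maximally entangled tester $\{\Pi_m/N\}$ has the value $d\sum_r\langle A_r,\mathcal N(\rho_r)\rangle$, where
$$
\mathcal N(x)=\frac1d\sum_mU_m^\dagger\big(\operatorname{Tr}_{\tilde V}[\Pi_m(x\otimes I)]\big)^{\mathsf T}U_m
$$
is a channel. On the other hand, take the tester with sum $\varphi\otimes I_S$ that measures in the basis $d^{-1/2}(U_m^\dagger\otimes I)\sum_i|i\rangle|i\rangle$. Its value is $d\sum_r\langle A_r,\rho_r^\varphi\rangle$. By Eq. (B1), statement (1) fails.

$(3)\Leftrightarrow(4)$: Pair $\mathcal A$ with $\mathcal K$ by $\operatorname{Re}\operatorname{Tr}(a\chi)$. The space $\mathcal K_0$ is the intersection of two real subspaces of $\mathcal K$. The first consists of the Hermitian elements, and its annihilator is the anti-Hermitian part of $\mathcal A$. The second is $\{\sum_r\rho_rA_r:A_r=A_r^\dagger\in\mathcal A\}$. For $B\in\mathcal A$, we have $B\rho_r+\rho_rB^\dagger\in\mathcal K$ and
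$$
2\operatorname{Re}\operatorname{Tr}(B\rho_rA_r)=\operatorname{Tr}[(B\rho_r+\rho_rB^\dagger)A_r].
$$
So the annihilator of the second subspace is $\mathfrak g=\{B\in\mathcal A:B\rho_r+\rho_rB^\dagger=0\ (\forall r)\}$.

The annihilator of $\mathcal K_0$ is the sum of these two annihilators. Its Hermitian elements are exactly the matrices $B+B^\dagger$ with $B\in\mathfrak g$. Since $\langle H,\chi\rangle=\langle\Theta(H'),\chi\rangle$ for $\chi\in\mathcal K$, the equivalence follows from Eq. (1).

$(4)\Rightarrow(2)$: Let $\varphi=(I+H)/N$, and choose $B$ as in Eq. (5). Then $e^{-tB}ye^{-tB^\dagger}=y$ for all $y\in\mathcal L$. The case $y=\sigma$ shows that $e^{-tB}$ is bounded in $t$. Hence
$$
\Gamma(x)=\int_0^\infty e^{-t}\,e^{-tB}x\,e^{-tB^\dagger}dt
$$
is a CP map that fixes $\mathcal L$. Define
$$
\mathcal N(x)=(I+H)^{1/2}\,\Theta^*[\Gamma(x)]\,(I+H)^{1/2}.
$$
This CP map sends $\rho_r$ to $\rho_r^\varphi$. It is trace preserving on $\mathcal H$, because
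$$
\mathcal N^*(I)=\Gamma^*(I+B+B^\dagger)=-\int_0^\infty\frac{d}{dt}\big(e^{-t}e^{-tB^\dagger}e^{-tB}\big)\,dt=I .
$$
Any extension of $\mathcal N$ to a channel on $\tilde V$ proves statement (2).

$(2)\Rightarrow(4)$: Let $\mathcal C$ be the set of restrictions to $\mathcal K$ of the maps $\Theta^*\circ\mathcal N$, where $\mathcal N$ is a channel on $\mathcal H$. It is compact, convex, and closed under composition, and it contains the identity. Let $\mathcal G$ be the closed convex cone generated by $\{\mathcal M-{\rm id}:\mathcal M\in\mathcal C\}$. The expansion $e^{t(\mathcal M-{\rm id})}=e^{-t}\sum_kt^k\mathcal M^k/k!$ and continuity show that $e^{t\mathcal J}\in\mathcal C$ for all $\mathcal J\in\mathcal G$ and $t\ge0$.

If $\mathcal J\in\mathcal G$ annihilates every $\rho_r$, Lemma 1(b) gives $e^{t\mathcal J}={\rm id}$ for all $t\ge0$, so $\mathcal J=0$. By compactness of the unit sphere of $\mathcal G$, there is a constant $\beta$ such that
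$$
\|\mathcal J\|\le\beta\sum_r\|\mathcal J(\rho_r)\|\qquad(\mathcal J\in\mathcal G). \tag{B2}
$$

Fix $H\in\mathcal D$, and apply statement (2) to $(I+\tau H)/N$ for small $\tau$ of either sign. By polar decomposition, the restriction of $(I+\tau H)^{1/2}$ to $\mathcal H$ is an isometry times $(I+\tau H')^{1/2}$. Undoing this isometry and applying $\Theta^*$, we obtain $\mathcal M_\tau\in\mathcal C$ with
$$
\mathcal M_\tau(\rho_r)=\rho_r+\frac\tau2\big[\Theta(H')\rho_r+\rho_r\Theta(H')\big]+O(\tau^2).
$$
We have used $\Theta^*(H'\rho_r)=\Theta(H')\rho_r$. This holds because both sides lie in $\mathcal K$ and $\operatorname{Tr}(\rho_raH')=\operatorname{Tr}[\rho_ra\Theta(H')]$ for all $a\in\mathcal A$.

By Eq. (B2), $(\mathcal M_\tau-{\rm id})/|\tau|$ stays bounded. Choose limit points $\mathcal J_\pm\in\mathcal G$ as $\tau\to0^\pm$. They satisfy
$$
\mathcal J_\pm(\rho_r)=\pm\tfrac12\big[\Theta(H')\rho_r+\rho_r\Theta(H')\big]. \tag{B3}
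$$
Their sum lies in $\mathcal G$ and annihilates every $\rho_r$, so $\mathcal J_-=-\mathcal J_+$. Consequently, $e^{t\mathcal J_+}\in\mathcal C$ for all real $t$.

The dual maps form a one-parameter group of unital CP maps on $\mathcal A$. A unital CP map with a unital CP inverse is a $*$-automorphism, by the Kadison–Schwarz inequality. The generator of the group is therefore a $*$-derivation, and every derivation of a finite-dimensional $C^*$-algebra is inner. Thus there is an anti-Hermitian $A\in\mathcal A$ with $\mathcal J_+(\rho_r)=A\rho_r-\rho_rA$ for all $r$. By Eq. (B3), $B=\frac12\Theta(H')-A$ satisfies Eq. (5). ∎
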